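\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Failure of the WLP for powers of linear forms]{A Short Proof of the Failure of the Weak Lefschetz Property for Powers of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[x_1,\dots,x_r]$, where $k$ has characteristic zero, and let $I$ be generated by the $d$-th powers of $r+1$ general linear forms. Migliore, Mir\'o-Roig and Nagel proved that for even $r\ge 6$ the ring $R/I$ fails the WLP if and only if $d>1$. We give a short, self-contained proof that computes no Hilbert function. A product of determinants shows that multiplication by a general linear form is not surjective, and one coefficient of a power series shows that it is not injective. The same argument gives:
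\begin{itemize}
\item the conjecture of these authors for odd $r$, first proved by Boij and Lundqvist, without sporadic cases or computer checks;
\item a criterion for unequal exponents, which covers the cases of failure in their classification theorems for $r=4$ and $r=5$.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quotients by powers of general linear forms are among the simplest algebras on which multiplication by a linear form can have unexpectedly small rank. In this paper we give an elementary explanation of this behavior for almost complete intersections.

Let $R=k[x_1,\dots,x_r]$, with $k$ a field of characteristic zero. A graded artinian quotient $A=R/I$ has the {\em Weak Lefschetz Property (WLP)} if, for a general linear form $\ell$, every map $\times\ell:[A]_{j-1}\to[A]_j$ is injective or surjective. By a theorem of R.~Stanley \cite{stanley} and J.~Watanabe \cite{watanabe}, monomial complete intersections have this property, and on them even the powers of $\ell$ have maximal rank. H.~Schenck and A.~Seceleanu \cite{ss} established the WLP for all artinian quotients by powers of linear forms when $r=3$.

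In more variables, one extra generator is enough to destroy the property. Let $I$ be generated by the $d$-th powers of $r+1$ general linear forms. J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel \cite[Theorem 5.1]{mmn} proved that {\em if $r=2n$ and $n\ge3$, then $R/I$ fails the WLP if and only if $d>1$}. This is the theorem that we reprove. (We follow the numbering of the preprint of August 2010. In the journal version it is Theorem 6.1.) The case $d\gg0$ was obtained independently in \cite{hss}. For odd $r$ an analogous statement was conjectured in \cite{mmn}. After partial results, among them \cite{mr} and \cite{nt}, it was proved by M.~Boij and S.~Lundqvist \cite{bl}. These two authors have since determined the Hilbert series of $R/(I,\ell)$ \cite{bl2}, which is much finer information than we need.

The proofs in \cite{mmn} and \cite{bl} both have two halves. The first half shows that $\times\ell$ is not surjective in a certain degree. In \cite{mmn} this is done with fat points, Cremona transformations and induction on $n$, while in \cite{bl} one exhibits products of determinants in the inverse system. The second half shows that the WLP would force surjectivity in that degree. It uses the Stanley--Watanabe theorem to find the Hilbert function of $R/I$, and then an inductive proof of inequalities among the coefficients of the powers of $1+z+\dots+z^{d-1}$. In \cite{bl} the estimates are completed by computer checks and, for odd $r$, by a study of sporadic cases.

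We keep the determinants and dispense with the second half. In its place we write down a non-zero element that is killed by a power of $\ell$. It comes from the observation that a certain power series is a polynomial, so that its high coefficients vanish. The determinants, in their $3\times3$ form, show that the element is not zero. Neither the Stanley--Watanabe theorem nor any other result from the literature is used.

Several ingredients have earlier sources. The determinants of Lemma \ref{lem:det} are the invariants of A.-M.~Castravet and J.~Tevelev \cite{ct} (see also \cite{sx}), and the use of their products to disprove surjectivity is due to Boij and Lundqvist \cite{bl}. The relation in Lemma \ref{lem:rel} is of the kind used by B.~Feigin and E.~Feigin \cite{ff} to describe fusion products of $\mathfrak{sl}_2$-modules. For $d=2$, M.~Booth, P.~Singh and A.~Vraciu \cite{bsv} constructed an element of the kernel of $\times\ell$ by a different method. Our contribution is to obtain such an element for all $d$ in a few lines, and to use it instead of the Hilbert function.

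Section \ref{sec:approach} contains the two constructions and the criterion that they yield. In Section \ref{sec:uniform} we deduce the theorem of \cite{mmn} as Theorem \ref{thm:even}, followed by its analogue for odd $r$. Section \ref{sec:mixed}, which is not needed for these results, applies the criterion to unequal exponents in four and five variables.

\section{General approach}\label{sec:approach}

It costs nothing to allow unequal exponents from the start.

\begin{notation}\label{not}
Let $m=r+1$ and $A=R/\langle x_1^{a_1},\dots,x_r^{a_r},L^{a_m}\rangle$, where all $a_i\ge1$ and $L=\gamma_1x_1+\dots+\gamma_rx_r$ with all $\gamma_i\ne0$. An ideal generated by powers of $r+1$ general linear forms has this shape in suitable coordinates. Putting $y_i=\gamma_ix_i$ for $i\le r$ and $y_m=-L$, we have
\[
A=k[y_1,\dots,y_m]/\langle y_1^{a_1},\dots,y_m^{a_m},\ y_1+\dots+y_m\rangle .
\]
A general linear form can be written as $\ell=\sum z_iy_i$ with {\em pairwise distinct} $z_1,\dots,z_m\in k$. We fix any such $\ell$ and set
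\[
w=\sum_{i=1}^m z_i^2y_i,\qquad s_i=a_i-1,\qquad N=s_1+\dots+s_m .
\]
A list $T_1,\dots,T_b$ of subsets of $\{1,\dots,m\}$, with repetitions allowed, is {\em admissible} if each $i$ belongs to at most $s_i$ of them.
\end{notation}

The first lemma produces non-zero elements of the cokernel of $\times\ell$.

\begin{lemma}\label{lem:det}
Let $T_1,\dots,T_b$ be an admissible list of sets of odd sizes $2p_1+1,\dots,2p_b+1$, and put $j=p_1+\dots+p_b$. Then $[A/\ell A]_j\neq0$. If all the sets have three elements, then $w^b\notin\ell A$.
\end{lemma}

\begin{proof}
For a set $T$ of size $2p+1$, let $\Delta_T\in k[Y_1,\dots,Y_m]$ be the determinant of the square matrix with rows
\[
(\,1,\ z_i,\ \dots,\ z_i^{p},\ \ Y_i,\ z_iY_i,\ \dots,\ z_i^{p-1}Y_i\,),\qquad i\in T .
\]
It is a form of degree $p$ in the variables $Y_i$ with $i\in T$, of degree at most one in each. It is not zero, because at $Y_i=z_i^{p+1}$ it becomes a Vandermonde determinant. It is unchanged by the substitution $Y_i\mapsto Y_i+\alpha+\beta z_i$ (for all $i$ at once), which adds to each of the last $p$ columns a combination of the first $p+1$.

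Hence $F=\Delta_{T_1}\cdots\Delta_{T_b}$ is a non-zero form of degree $j$ that is killed by $\sum\partial_i$ and $\sum z_i\partial_i$, where $\partial_i=\partial/\partial Y_i$. By admissibility it is also killed by each $\partial_i^{a_i}$. Thus $g\mapsto g(\partial_1,\dots,\partial_m)F$ is a well-defined, non-zero linear functional on $[A/\ell A]_j$. Its value on $w^j$ is $j!\,F(z_1^2,\dots,z_m^2)$. If all the sets have three elements, then $j=b$ and $F(z_1^2,\dots,z_m^2)$ is a product of non-zero Vandermonde determinants.
\end{proof}

The second lemma produces elements of the kernel.

\begin{lemma}\label{lem:rel}
Let $1\le q<j$ be integers with $2j+q>N$. Then there is some $g\in[A]_{q-1}$ such that
\[
\ell^{\,j-q}\,(w^q+\ell g)=0\quad\text{in }A.
\]
\end{lemma}

\begin{proof}
In the power series ring $A[[u]]$ put
\[
P=\prod_{i=1}^m(1-z_iu)^{s_i},\qquad E=\sum_{i=1}^m\frac{y_i}{1-z_iu}.
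\]
Since $y_i^{s_i+1}=0$, the series $PE^j$ is a linear combination of the products $\prod_i y_i^{\alpha_i}(1-z_iu)^{s_i-\alpha_i}$ with $0\le\alpha_i\le s_i$ and $\sum\alpha_i=j$. So it is a polynomial in $u$ of degree at most $N-j$. As $j+q>N-j$, its coefficient of $u^{j+q}$ is zero.

On the other hand, $\sum y_i=0$ gives $E=u(\ell+uW)$, where $W$ is a series whose coefficients are linear forms and whose constant term is $w$. Therefore the coefficient of $u^q$ in
\[
P\,(\ell+uW)^j=\sum_{h=0}^j\binom jh\,\ell^{\,j-h}\,u^h\,PW^h
\]
is zero. The terms with $h>q$ contribute nothing to this coefficient, the term with $h=q$ contributes $\binom jq\ell^{\,j-q}w^q$, and the terms with $h<q$ contribute multiples of $\ell^{\,j-q+1}$. Dividing by $\binom jq$ gives the claim.
\end{proof}

To build admissible lists we deal indices like cards.

\begin{lemma}\label{lem:deal}
If $0\le t_i\le b$ and $t_1+\dots+t_m\ge vb$, then there is a list of $b$ subsets of $\{1,\dots,m\}$, each of size $v$, such that each $i$ belongs to at most $t_i$ of them.
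\end{lemma}

\begin{proof}
Write down $t_1$ copies of $1$, then $t_2$ copies of $2$, and so on. Deal the first $vb$ entries cyclically into $b$ piles. Since $t_i\le b$, no pile receives the same index twice.
\end{proof}

\begin{proposition}\label{prop:crit}
Assume that $3s_i\le N$ for all $i$, and that $[A/\ell A]_j\ne0$ for some $j$ with $3j\ge N+2$. Then, for some $\nu\le j$, the map $\times\ell:[A]_{\nu-1}\to[A]_\nu$ is neither injective nor surjective.
\end{proposition}

\begin{proof}
Put $q=\lfloor N/3\rfloor$. Then $s_i\le q$ for all $i$, so $q\ge1$ because $A\neq k$. Lemma \ref{lem:deal} provides an admissible list of $q$ sets of size three. Thus $w^q\notin\ell A$ by Lemma \ref{lem:det}.

We have $q<j$ and
\[
2j+q\ \ge\ \frac{2(N+2)}3+\frac{N-2}3\ >\ N .
\]
By Lemma \ref{lem:rel}, $\ell^{\,j-q}$ kills an element $w^q+\ell g$ of $[A]_q$, and this element is not zero since $w^q\notin\ell A$. Hence $\times\ell:[A]_{\nu-1}\to[A]_\nu$ is not injective for some $\nu$ with $q<\nu\le j$. It is not surjective either, because $[A/\ell A]_\nu=0$ would imply $[A/\ell A]_j=0$.
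\end{proof}

\section{Uniform powers of linear forms}\label{sec:uniform}

In this section all exponents are equal to $d$, and $s=d-1$. Thus $N=ms$, and the condition $3s_i\le N$ holds as soon as $m\geq 3$.

\begin{theorem}[{\cite[Theorem 5.1]{mmn}}]\label{thm:even}
Let $R=k[x_1,\dots,x_{2n}]$ with $n\ge3$, and let $I=\langle x_1^d,\dots,x_{2n}^d,L^d\rangle$ for a general linear form $L$. Then $R/I$ fails the WLP if and only if $d>1$.
\end{theorem}

\begin{proof}
If $d=1$, then $R/I=k$ has the WLP. Let $d>1$. The list consisting of $s$ copies of $\{1,\dots,2n+1\}$ is admissible, so $[A/\ell A]_{ns}\ne0$ by Lemma \ref{lem:det}. Since
\[
3ns-N=(n-1)s\ge2,
\]
Proposition \ref{prop:crit} applies with $j=ns$. Hence $R/I$ fails the WLP.
\end{proof}

\begin{remark}\label{rem:four}
The proof of failure needs only $(n-1)(d-1)\ge2$, so it also covers four variables and $d\ge3$. The only generality required is that the coefficients of $L$ be non-zero.
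\end{remark}

\begin{example}
Let $r=6$ and $d=2$, so that $N=7$, $q=2$ and $j=3$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $z_1,\dots,z_7$, and put $w'=\sum z_i^3y_i$. The relation in Lemma \ref{lem:rel} reads
\[
\ell\cdot\big(3w^2+3\ell(w'-\sigma_1w)+\sigma_2\ell^2\big)=0 .
\]
The quadric in parentheses is not zero in $A$, as it does not annihilate $\Delta_{\{1,2,3\}}\Delta_{\{4,5,6\}}$. The cubic $\Delta_{\{1,\dots,7\}}$ shows that the same map $\times\ell:[A]_2\to[A]_3$ is not surjective.
\end{example}

An odd number of variables requires no new idea. The next result contains the failure statements of \cite[Theorem 5.5 and Conjecture 5.6]{mmn}.

\begin{theorem}[\cite{bl}]\label{thm:odd}
Let $R=k[x_1,\dots,x_{2n+1}]$, and let $I=\langle x_1^d,\dots,x_{2n+1}^d,L^d\rangle$ for a general linear form $L$. If $n=3$ and $d\ge3$, or if $n\ge4$ and $d\ge2$, then $R/I$ fails the WLP.
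\end{theorem}

\begin{proof}
Use the same list as in the proof of Theorem \ref{thm:even}. Now $N=(2n+2)s$, so $3ns-N=(n-2)s\ge2$, and Proposition \ref{prop:crit} applies again.
\end{proof}

\section{Powers of linear forms in four and five variables}\label{sec:mixed}

We return to arbitrary exponents $a_1\le\dots\le a_m$. Define integers $c$ and $\delta$ by
\[
c\in\{2,3,4\},\qquad N+c\equiv0\pmod 3,\qquad \delta=N-3s_m .
\]
Since $\delta\equiv2c\pmod3$, we have
\begin{equation}\label{eq:delta}
\delta\ge2c\quad\Longleftrightarrow\quad \delta=4\ \text{ or }\ \delta\ge6 .
\end{equation}
The following criterion holds in any number of variables.

\begin{theorem}\label{thm:mixed}
If $\delta\ge2c$ and $\sum_{i=1}^m\min\{s_i,c\}\ge5c$, then $A$ fails the WLP.
\end{theorem}

\begin{proof}
Put $b=(N-5c)/3$. This is a non-negative integer, and $\delta\ge2c$ says that $s_i\le b+c$ for all $i$. We claim that there are integers $t_i$ with
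\[
\max\{s_i-b,0\}\le t_i\le\min\{s_i,c\}\qquad\text{and}\qquad t_1+\dots+t_m=5c .
\]
Indeed, each lower bound is at most the corresponding upper bound, and the upper bounds add up to at least $5c$. Suppose that exactly $h$ of the lower bounds are positive. Their sum is at most $hc\le5c$ if $h\le2$, and at most $N-3b=5c$ if $h\ge3$. The claim follows.

Applying Lemma \ref{lem:deal} to the numbers $t_i$, and then to the numbers $s_i-t_i$, we obtain an admissible list of $c$ sets of size five and $b$ sets of size three. By Lemma \ref{lem:det}, $[A/\ell A]_j\ne0$ for $j=2c+b$. Since $3j=N+c\ge N+2$ and $3s_m\le N$, Proposition \ref{prop:crit} applies.
\end{proof}

\begin{corollary}\label{cor:four}
Let $r=4$, so that $\delta=a_1+a_2+a_3+a_4-2a_5-2$, and assume that $\delta=4$ or $\delta\ge6$. Then $A$ fails the WLP in each of the following cases:
\begin{itemize}
\item[(i)] $a_1\ge5$;
\item[(ii)] $\delta$ is even and $\delta\le2a_1-2$;
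\item[(iii)] $\delta$ is odd and $\delta\le2a_1+1$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:delta} and Theorem \ref{thm:mixed}, it suffices to show that $s_1\ge c$. This is clear in (i). In (ii) we have $2c\le\delta\le2s_1$. In (iii), $\delta-2c$ is a non-negative odd multiple of $3$, so $2c\le\delta-3\le2s_1$.
\end{proof}

\begin{remark}
Case (ii) covers the hypotheses of \cite[Theorem 3.2(ii),(iii)]{mmn}, and case (iii) covers those of \cite[Theorem 3.5(ii),(iii)]{mmn}. To see this, note that the bounds on $a_5$ in those theorems say that $\delta\ge4$ and $\delta\ge7$, respectively, and that $a_1+a_4\ge a_2+a_3$ implies $\delta\le2a_1-2$. The last hypothesis in part (iii) of each theorem is exactly our upper bound on $\delta$. Case (i) confirms the statement suggested by computer experiments in \cite[Remark 3.4(v)]{mmn}.
\end{remark}

\begin{corollary}\label{cor:five}
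Let $r=5$, $a_1=\dots=a_5=d$ and $a_6=d+e$. Then $A$ fails the WLP in each of the following cases:
\begin{itemize}
\item[(i)] $e=0$ and $d\ge4$;
\item[(ii)] $d$ is odd and $1\le e\le\frac{3d-7}2$;
\item[(iii)] $d$ is even and $1\le e\le\frac{3d-10}2$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $s=d-1$. Then $\delta=3s-2e$, and $\delta\ge2c$ in all three cases by \eqref{eq:delta}. It remains to check that $s\ge c$. In (i) we have $c=3\le s$. In (ii) and (iii) we have $3s=\delta+2e\ge2c+2>3(c-1)$.
\end{proof}

\begin{remark}
Corollary \ref{cor:five} lists exactly the cases of failure in \cite[Theorems 4.1 and 4.3]{mmn}. Together with Section \ref{sec:uniform}, it shows that uniform powers fail the WLP for all $r\ge4$ and $d\ge2$ with
\[
(r,d)\notin\{(4,2),\ (5,2),\ (5,3),\ (7,2)\},
\]
which is the failure half of the classification in \cite{bl}. We have not reproved the separate results of \cite{mmn} and \cite{bl} stating that the WLP does hold for certain exponents in four, five or seven variables. Also, the degree of failure that we find may be smaller than the one found in \cite{mmn}.
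\end{remark}

\begin{thebibliography}{99}

\bibitem{bl} M.~Boij and S.~Lundqvist, {\em A classification of the weak Lefschetz property for almost complete intersections generated by uniform powers of general linear forms}, Algebra Number Theory {\bf 17} (2023), 111--126.

\bibitem{bl2} M.~Boij and S.~Lundqvist, {\em On the Hilbert series of ideals generated by powers of general linear forms}, arXiv:2608.22823.

\bibitem{bsv} M.~D.~Booth, P.~Singh and A.~Vraciu, {\em On the weak Lefschetz property for ideals generated by powers of general linear forms}, arXiv:2410.22542.

\bibitem{ct} A.-M.~Castravet and J.~Tevelev, {\em Hilbert's 14th problem and Cox rings}, Compos. Math. {\bf 142} (2006), 1479--1498.

\bibitem{ff} B.~Feigin and E.~Feigin, {\em $Q$-characters of the tensor products in $\mathfrak{sl}_2$-case}, Mosc. Math. J. {\bf 2} (2002), 567--588; arXiv:math/0201111.

\bibitem{hss} B.~Harbourne, H.~Schenck and A.~Seceleanu, {\em Inverse systems, Gelfand--Tsetlin patterns and the weak Lefschetz property}, J. Lond. Math. Soc. (2) {\bf 84} (2011), 712--730.

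\bibitem{mmn} J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, {\em On the weak Lefschetz property for powers of linear forms}, arXiv:1008.2149 (August 2010); Algebra Number Theory {\bf 6} (2012), 487--526.

\bibitem{mr} R.~M.~Mir\'o-Roig, {\em Harbourne, Schenck and Seceleanu's conjecture}, arXiv:1606.00552.

\bibitem{nt} U.~Nagel and B.~Trok, {\em Interpolation and the weak Lefschetz property}, arXiv:1811.02051.

\bibitem{ss} H.~Schenck and A.~Seceleanu, {\em The weak Lefschetz property and powers of linear forms in $\mathbb K[x,y,z]$}, Proc. Amer. Math. Soc. {\bf 138} (2010), 2335--2339.

\bibitem{stanley} R.~Stanley, {\em Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods {\bf 1} (1980), 168--184.

\bibitem{sx} B.~Sturmfels and Z.~Xu, {\em Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. {\bf 12} (2010), 429--459.

\bibitem{watanabe} J.~Watanabe, {\em The Dilworth number of Artinian rings and finite posets with rank function}, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. {\bf 11}, North-Holland, 1987, 303--312.

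\end{thebibliography}

\end{document}
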